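\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{McKean's wave breaking criterion for the Stochastic Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan and Holm found that steep waves of the Stochastic Camassa-Holm (SCH)
equation break with positive probability when the noise is constant in space.
For arbitrary smooth bounded transport noise, we prove that the probability of
breaking is positive if and only if some positive initial momentum lies to the
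left of some negative initial momentum. On the circle this probability is then
one, and the breaking time has an exponential tail. On the line it is one for
non-degenerate noise, provided the momentum is large compared with the noise or
changes sign only once.
\end{abstract}

\section{The deterministic Camassa-Holm (CH) equation and the sign of its momentum}

The CH equation \cite{CH} for a velocity $u(x,t)$ with momentum density
$m=u-u_{xx}$ is
\begin{equation}\label{CH}
m_t+um_x+2u_xm=0\,,\qquad u=K*m\,,\qquad K(x)=\tfrac12e^{-|x|}\,.
\end{equation}
We consider two settings. \emph{On the line}, the initial momentum $m_0$ is
bounded, continuous and square integrable. This allows every $u_0\in H^s$ with
$s>5/2$. \emph{On the circle}, $m_0$ is continuous with period $L$, and we
regard all fields as periodic functions on $\R$.

Let $X(a,t)$ be the position of the particle with label $a$, and let $J=X_a$.
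Equation \eqref{CH} is equivalent to
\begin{equation}\label{transport}
m(X)\,J^2=m_0\,.
\end{equation}
We call an increasing diffeomorphism $X$ with $X-\id$ and $\log J$ bounded a
\emph{configuration}. It determines $m$ by \eqref{transport}, and hence $u$. For
a functional $F$ of the configuration, $\dot F$ denotes its rate of change when
$\dot X=u(X)$ and $\dot J=u_x(X)J$. For a field $f$ we write $f[a]=f(X(a))$.

By \eqref{transport}, the sign of $m$ is carried by the particles, and the mass
\[
\kappa(I):=\int_I\sqrt{|m_0|}\,da=\int_{X(I)}\sqrt{|m|}\,dx
\]
of an interval of labels is the same in every configuration. Let $\kappa^*$ be
the supremum of $\min\{\kappa(I_+),\kappa(I_-)\}$ over all compact intervals
$I_+$ to the left of $I_-$ such that $m_0\ge0$ on $I_+$ and $m_0\le0$ on $I_-$
(with $\sup\emptyset=0$). Then $\kappa^*>0$ if and only if \emph{McKean's
condition} holds:
\begin{equation}\label{McK}
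m_0(a)>0>m_0(b)\quad\hbox{for some}\quad a<b\,.
\end{equation}
On the circle, \eqref{McK} just says that $m_0$ takes both signs.

Following McKean \cite{McK}, we use the quantities
\[
A:=u-u_x=\int_{-\infty}^xe^{y-x}m\,dy\,,\qquad
B:=u+u_x=\int_x^\infty e^{x-y}m\,dy\,,\qquad
\alpha:=e^xA\,,\quad\beta:=e^{-x}B\,,
\]
together with
\[
Q_-:=\int_{-\infty}^xe^{y-x}A^2\,dy\,,\qquad Q_+:=\int_x^\infty e^{x-y}B^2\,dy\,.
\]
Note that $\alpha_x=e^xm$ and $\beta_x=-e^{-x}m$. The \emph{reflection}
$u(x)\mapsto-u(-x)$ preserves \eqref{CH} and exchanges $A$ with $-B$, $Q_-$ with
$Q_+$, and $I_+$ with $I_-$.

Put $\mu:=X+\log J$. Then $\dot\mu=B$ and $\beta[a]=\int_a^\infty
e^{-\mu}m_0\,da'$, so $\dot\beta=\int_X^\infty e^y\beta\beta_y\,dy$. Integration
by parts and reflection give McKean's identities along each particle:
\begin{equation}\label{ids}
\dot\alpha=\tfrac12e^X(A^2+Q_-)\,,\quad
\dot\beta=-\tfrac12e^{-X}(B^2+Q_+)\,,\quad
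\dot A=\tfrac12(Q_--AB)\,,\quad
\dot B=\tfrac12(AB-Q_+)\,.
\end{equation}
If $m_0\ge0$ on $I=[a,b]$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\kappa(I)^2\le(\beta[a]-\beta[b])\,(e^{X(b)}-e^{X(a)})\,,\qquad
\kappa(I)^2\le(\alpha[b]-\alpha[a])\,(e^{-X(a)}-e^{-X(b)})\,.
\end{equation}

\begin{remark}[McKean's criterion]
McKean \cite{McK} proved that a CH solution breaks if and only if \eqref{McK}
holds; see \cite{JNZ} for another proof. Luo, Ye and Yin \cite{LYY} recently
removed the integrability assumption on $m_0$, and their proof also uses bounds
of the type \eqref{CS}. The circle and linear dispersion are treated in
\cite{LLY}. The proofs in \cite{LYY,LLY} rely on conservation of energy and on
the exact monotonicity in \eqref{ids}. Both are lost when the noise varies in
space, so we need a different mechanism.
\end{remark}

\subsection{Compression Lemma: the mechanism for wave breaking}

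For an interval $I=[a,b]$ on which $m_0\ge0$, define
\[
\Sigma_I:=\iint_{a<s'<s<b}e^{\mu(s')-\mu(s)}m_0(s)\,ds'\,ds\ \ge0\,,\qquad
\zeta_I:=\int_Ie^\mu\,ds=e^{X(b)}-e^{X(a)}\,,\qquad w_I:=X(b)-X(a)\,.
\]

\begin{lemma}[Compression Lemma]\label{compress}
Let $\kappa=\kappa(I)>0$. In every configuration:
\begin{enumerate}[(i)]
\item if $B[b]\le0$, then $60\,\dot\Sigma_I\ge(\Sigma_I+\kappa^2)^2/(e^{w_I}-1)$;
\item if $B[a]\le0$, then $60\,\dot\Sigma_I\ge(\Sigma_I+\kappa^2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $I$. Let $x_0=X(a)$, and use $z=e^x-e^{x_0}\in[0,\zeta]$ as the
coordinate on $X(I)$. The function $f=-\beta$ is non-decreasing in $z$, with
$df=e^{-x}m\,dx$. Put $f_1=f(\zeta)$ and $r=f_1-f\ge0$. Then
\[
\Sigma=\int z\,df=\int r\,dz\,,\qquad\kappa=\int\sqrt{f_z}\,dz\,,\qquad
B=-(e^{x_0}+z)f\,.
\]
Since $\dot\mu=B$,
\[
\dot\Sigma=\iint_{z'<z}\big(B(z')-B(z)\big)\,dz'\,df(z)
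=\tfrac12e^{x_0}\int r^2\,dz+\int z^2f\,df-\int zfr\,dz\,.
\]
Integration by parts gives $\int z^2f\,df=\int zr(f_1+f)\,dz$. Therefore
\begin{equation}\label{Sigmadot}
\dot\Sigma=\tfrac12e^{x_0}\int r^2\,dz+f_1\int zr\,dz\,.
\end{equation}

(i) Here $f_1\ge0$. Let $R=(\zeta\int r^2dz)^{1/2}$. By Cauchy-Schwarz,
$\Sigma\le R$ and
\[
\kappa^2\le\int z^{3/4}\,df\int z^{-3/4}\,dz
=3\zeta^{1/4}\int rz^{-1/4}\,dz\le3\sqrt2\,R\,.
\]
So $(\Sigma+\kappa^2)^2\le30R^2$. The first term in \eqref{Sigmadot} equals
$R^2/(2(e^w-1))$, which proves (i).

(ii) Here $f_1\ge\Delta:=\int df$. Let $H=\int z^2\,df=2\int zr\,dz$. Then
$\dot\Sigma\ge H\Delta/2$ and $\Sigma^2\le H\Delta$. As in the proof of
Carlson's inequality, for every $\lambda>0$,
\[
\kappa^2\le\int(z^2+\lambda^2)\,df\int\frac{dz}{z^2+\lambda^2}
\le\frac{\pi}{2\lambda}(H+\lambda^2\Delta)\,.
\]
Taking $\lambda^2=H/\Delta$ gives $\kappa^2\le\pi\sqrt{H\Delta}$. Hence
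$(\Sigma+\kappa^2)^2\le2(1+\pi)^2\dot\Sigma\le60\,\dot\Sigma$.
\end{proof}

\begin{remark}
Without noise, $B[a]\le0$ persists by \eqref{ids}, and (ii) forces breaking by
time $60/\kappa^2$. This bound involves neither the energy nor the momentum
outside $I$, which is what allows us to use it with noise. A related idea,
comparison with a Liouville equation over a whole family of labels, is due to
Bauer, Preston and Valletta \cite{BPV}.
\end{remark}

\section{Lagrangian form of the Stochastic Camassa-Holm (SCH) equation}

The SCH equation \cite{Holm,CrHo} is
\begin{equation}\label{SCH}
\mathsf{d}m+(\partial_xm+m\partial_x)v=0\,,\qquad
v=u\,dt+\sum_{i=1}^N\xi^i(x)\circ dW^i_t\,,
\end{equation}
where the $W^i$ are independent Brownian motions. We assume that each $\xi^i$ is
smooth and bounded with all its derivatives, and has period $L$ in the case of
the circle. We write $\sigma=(\sum_i(\xi^i)^2)^{1/2}$. Reflection preserves
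\eqref{SCH}, with $\xi^i(x)$ replaced by $-\xi^i(-x)$. Unless stated otherwise,
$C$ and $c$ are positive constants that depend only on $\xi$ and $L$.

\begin{remark}[Earlier work]
Crisan and Holm \cite{CrHo} proved breaking with positive probability on the
line, for constant $\xi^i$ and a sufficiently negative slope at an inflection
point, which is assumed to move as a semimartingale. Bendall, Cotter and Holm
\cite{BCH} asked whether the probability is one, and whether noise can break a
wave that would not otherwise break. They studied these questions numerically.
For non-constant $\xi^i$, local solutions are constructed in \cite{ABD,ART}, and
global weak solutions for a related transport noise in \cite{GHKP}. Breaking is
known for linear multiplicative noise \cite{RT}, for additive noise \cite{SSZ},
and for the Hunter-Saxton equation with transport noise \cite{HKP}. We know of no
earlier proof of breaking for \eqref{SCH} with non-constant $\xi^i$. Our main
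result, Theorem \ref{main}, shows that \eqref{McK} is the exact criterion for all
$\xi^i$, and gives conditions under which breaking is certain.
\end{remark}

\subsection{Existence and continuation of solutions for the SCH equation}

Let $\phi_t$ be the flow of $\mathsf{d}\phi=\sum_i\xi^i(\phi)\circ dW^i$, and let
$\psi_t=\phi_t^{-1}$. We use two standard facts.
\begin{enumerate}[(F1)]
\item Almost surely, the $\phi_t$ are smooth increasing diffeomorphisms, and
$\phi_t-\id$ and $\psi_t-\id$ are continuous in $t$ with values in $C_b^3(\R)$.
\item For all $T,\eps>0$, the following event has positive probability:
\[
\Omega_{T,\eps}:=\Big\{\sup_{t\le T}\big(\|\phi_t-\id\|_{C_b^3}
+\|\psi_t-\id\|_{C_b^3}\big)\le\eps\Big\}\,.
\]
\end{enumerate}
They follow from the continuity theorem for flows of rough differential
equations, whose bounds are uniform in the starting point, and from the support
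theorem for the Brownian rough path \cite[Chapters 11, 13 and 17]{FV}.

We remove the noise by writing $X=\phi_t\circ Y$. This is the Doss-Sussmann
transformation, used for $N=1$ in \cite{ABD}. The equation
$\mathsf{d}X=v(X)$ becomes
\begin{equation}\label{ODE}
\partial_tY=\psi_t'(X)\,u(X)\,,\qquad Y(a,0)=a\,.
\end{equation}
Here $u[a]=\frac12(A+B)[a]$ and $\partial_a(u[a])=\frac12J(B-A)[a]$, where
\[
A[a]=\int_{-\infty}^ae^{X(s)-X(a)}\frac{m_0(s)}{J(s)}\,ds\,,\qquad
B[a]=\int_a^\infty e^{X(a)-X(s)}\frac{m_0(s)}{J(s)}\,ds\,.
\]
By these formulas and (F1), the right side of \eqref{ODE} is locally Lipschitz on
the open set $\{Y-\id\in C_b^1,\ \inf Y_a>0\}$. It is continuous in $t$, and it
depends continuously on $\phi_t-\id\in C_b^3$. So \eqref{ODE} has a unique
maximal solution, which is adapted, on an interval $[0,T^*)$. The It\^o-Wentzell
formula gives
\begin{equation}\label{XJ}
\mathsf{d}X=v(X)\,,\qquad\mathsf{d}J=v_x(X)\,J\,.
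\end{equation}
Applying It\^o's formula to $\int\varphi\,m\,dx=\int\varphi(X)\,m_0J^{-1}\,da$,
for a test function $\varphi$, shows that $m$ solves \eqref{SCH} as a
distribution in $x$. Conversely, a solution that is smooth in $x$ with bounded
derivatives satisfies \eqref{transport} along \eqref{XJ}, so it coincides with
ours. By uniqueness, we may restart the solution at any stopping time before
$T^*$, with fresh noise and with the same masses $\kappa$.

Let $D_iF$ be the derivative of a functional $F$ when the particles are moved by
the flow of $\xi^i$. Then
\[
\mathsf{d}F=\G F\,dt+\sum_iD_iF\,dW^i\,,\qquad
\G F:=\dot F+\tfrac12\sum_iD_i^2F\,.
\]
Each functional used below is a $C^2$ function of particle positions and of
absolutely convergent integrals over one or two labels. So this formula follows
from \eqref{XJ}, It\^o's formula and the stochastic Fubini theorem, after
localisation. We put $\nu(F):=\sum_i(|D_iF|+|D_i^2F|)$. The energy is
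$E:=\int(u^2+u_x^2)\,dx$, taken over the line or over one period.

\begin{lemma}[Size of the noise terms]\label{noise}
Along each particle,
\[
\nu(A)\le C\big(|A|+\sqrt{Q_-}\big)\,,\qquad
\nu(B)+e^X\nu(\beta)\le C\big(|B|+\sqrt{Q_+}\big)\,.
\]
Moreover, $\nu(F)\le CF$ for $F=\Sigma_I$, $\zeta_I$ and $E$.
\end{lemma}

\begin{proof}
The operator $D_i$ multiplies $e^{\pm X}$ by $\pm\xi^i(X)$, and $J^{\pm1}$ by
$\pm\xi^i_x(X)$. This proves the bounds for $\Sigma_I$ and $\zeta_I$, whose
integrands are non-negative. It also shows that $D_iA$ and $D_i^2A$ have the form
\begin{equation}\label{form}
\int_{-\infty}^Xe^{y-X}m\,h\,dy=A\,h(X)-\int_{-\infty}^Xe^{y-X}A\,h'\,dy\,,
\qquad\|h\|_{C_b^1}\le C\,.
\end{equation}
Cauchy-Schwarz now bounds $\nu(A)$. The same argument applies to $B$ and $\beta$.

Finally, $E=\|m\|_{H^{-1}}^2$, and momentum is dual to vector fields. Let
$\chi=\chi_\tau$ be the flow of $\xi^i$. The energy of $\chi\circ X$ is the
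squared dual norm of $m$ for the quadratic form
$V\mapsto\int\chi'^3V^2+\chi'(V'+\chi''V/\chi')^2$. This form is bounded and
coercive on $H^1$, and it depends smoothly on $\tau$. So does its inverse, and
therefore $\nu(E)\le CE$.
\end{proof}

The next result extends an argument of Constantin \cite{Co} to SCH.

\begin{proposition}[Breaking and global existence]\label{global}
Almost surely on $\{T^*<\infty\}$, the wave breaks: $u$ is bounded on
$\R\times[0,T^*)$ and $u_x$ is unbounded below. If \eqref{McK} fails, then
$T^*=\infty$ almost surely.
\end{proposition}

\begin{proof}
We may assume $m_0\not\equiv0$. We have $\dot E=2\int m(u_xu-uu_x)\,dx=0$. By
Lemma \ref{noise}, $\log E$ has bounded drift and bounded diffusion coefficients.
So $E$, and with it $u$, is bounded on $[0,T^*)$ when $T^*<\infty$. By
\eqref{ODE},
\begin{equation}\label{logY}
\partial_t\log Y_a=u_x+(\psi''/\psi')\,u\,,
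\end{equation}
with the right side evaluated at $X$. Suppose $u_x$ is bounded below. Then $J$ is
bounded away from zero, so $m$ and $u_x$ are bounded. Then $\log Y_a$ is bounded,
and the solution of \eqref{ODE} extends beyond $T^*$. This proves the first
claim.

If \eqref{McK} fails, then at each $x$ either $m\le0$ on $(-\infty,x]$ or $m\ge0$
on $[x,\infty)$. So $A\le0$ or $B\ge0$, and in both cases $u_x\ge-|u|$. The first
claim now excludes $T^*<\infty$.
\end{proof}

\subsection{A Steepening Lemma for SCH}

\begin{lemma}\label{Lyap}
Let $F$ be a continuous functional with values in $(0,\infty]$ and initial value
$F_0$. Suppose that $\G F\le-1+CF$ whenever $F\le c$. Then there is a constant
$C'$, depending only on $c$ and $C$, such that
$\PP(T^*>t)\le C'(1+1/t)F_0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\eta=\min\{c,1/(2C)\}$. We may assume $F_0<\eta$. Let $\tau$ be the minimum
of $T^*$ and the first time at which $F=\eta$. Up to time $\tau$, the process
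$F+t/2$ is a non-negative local supermartingale. By localisation and Fatou's
lemma, $\eta\,\PP(\tau<T^*)+\frac12\mathbb{E}\tau\le F_0$. Now use
$\PP(T^*>t)\le\PP(\tau<T^*)+\mathbb{E}\tau/t$.
\end{proof}

The next lemma is a stochastic version of Brandolese's local criterion
\cite{Br}. It needs no inflection point, and its bound tends to zero as the slope
steepens.

\begin{lemma}[Stochastic Steepening Lemma]\label{steep}
If $u_0'(a)<-|u_0(a)|$ for some $a$, then
\[
\PP(T^*>t)\le C\Big(1+\frac1t\Big)\frac{|u_0'(a)|}{u_0'(a)^2-u_0(a)^2}
\qquad\hbox{for all } t>0\,.
\]
\end{lemma}

\begin{proof}
Along the particle $a$, let $F=1/A+1/|B|$ if $A>0>B$, and $F=\infty$ otherwise.
Thus $F_0=2|u_0'|/(u_0'^2-u_0^2)$. When $F$ is small, $A$ and $|B|$ are large. By
\eqref{ids} and Lemma \ref{noise},
\[
\G\frac1A\le-\frac{Q_-+A|B|}{2A^2}+C\,\frac{A+\sqrt{Q_-}}{A^2}
+C\,\frac{A^2+Q_-}{A^3}\le-\frac{|B|}{2A}+\frac CA\,.
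\]
Adding the reflected inequality gives $\G F\le-1+CF$. Apply Lemma \ref{Lyap}.
\end{proof}

\subsection{Wave breaking estimates for SCH on the circle}

The energy of an SCH solution need not stay bounded as $t\to\infty$. We therefore
prove a bound on the breaking time that does not depend on it.

\begin{proposition}\label{circle}
On the circle there are $\eps,C_0>0$, depending only on $L$, with the following
property. If $\kappa^*>2\kappa>0$ and $T=C_0/\kappa^2$, then $T^*\le T$ on
$\Omega_{T,\eps}$.
\end{proposition}

\begin{proof}
In this proof all constants depend only on $L$. Choose $I_+$ and $I_-$ with mass
$2\kappa$ each. After translating $I_-$ by a multiple of $L$, both lie in an
interval of length $3L$, and the same is then true of their images. Cut $I_+$
into a left part $I_+'$ and a right part $I_+''$, each of mass $\kappa$. Let
$I_-'$ be the right part of $I_-$ of mass $\kappa$. We work on $\Omega_{T,\eps}$
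and suppose that $T^*>T$.

\emph{Step 1: energy bounds.} The integral of $B^2$ over a period equals $E$.
Hence $|u|\le C\sqrt E$ and $cE\le Q_+\le CE$. Let $I=I_\pm'$, let $w\le L$ be
the length of $X(I)$, and put $\omega(x)=\mathrm{dist}(x,\partial X(I))^{3/4}$ on
$X(I)$. Then $\|\omega\|_{H^1}+\int\omega^{-1}\le Cw^{1/4}$. Since $m$ has one
sign on $X(I)$,
\begin{equation}\label{Elow}
\kappa^2\le\Big|\int m\omega\Big|\int\omega^{-1}
=\Big|\int(u\omega+u_x\omega')\Big|\int\omega^{-1}\le C\sqrt{Ew}\,.
\end{equation}
In particular, $\sqrt E\ge c\kappa^2$ at all times.

\emph{Step 2: variables in the frame of the noise.} Put
\[
\tilde\mu=Y+\log Y_a\,,\qquad
\tilde\beta=\int_a^\infty e^{-\tilde\mu}m_0\,ds\,,\qquad
\tilde B=e^Y\tilde\beta\,,\qquad\tilde E=\int_0^L\tilde B^2\,Y_a\,da\,.
\]
These are differentiable in time. By \eqref{ODE} and \eqref{logY},
\[
\partial_t\tilde\mu=B+\vartheta u\,,\qquad e^{-\tilde\mu}=h(X)\,e^{-\mu}\,,
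\qquad\hbox{where}\quad\vartheta=\psi'-1+\psi''/\psi'\,,\quad
h=e^{x-\psi}/\psi'\,.
\]
Both $\vartheta$ and $h-1$ are $O(\eps)$ in $C_b^1$. Integrating
$\tilde\beta=-\int_X^\infty h\beta_x\,dx$ by parts gives
\begin{equation}\label{Btilde}
\tilde B=B/\psi'+O(\eps\sqrt E)\,,\qquad\hbox{and so}\qquad
\tilde E=(1+O(\eps))E\,.
\end{equation}
In the same way,
\[
\partial_t\tilde\beta=\int_X^\infty h\,(B+\vartheta u)\,\beta_x\,dx
=-\tfrac12he^X\beta^2-h\vartheta u\beta
-\int_X^\infty\Big(\tfrac12(h+h')e^x\beta^2+(h\vartheta u)_x\beta\Big)dx\,.
\]
Since $\partial_tY=O(\sqrt E)$, it follows that
\begin{equation}\label{Bdot}
\partial_t\tilde B=-\frac{B^2}{2\psi'}-\frac12Q_++O\big(\sqrt E\,|B|+\eps E\big)\,.
\end{equation}
By \eqref{logY}, $\partial_t\log Y_a=B+O(\sqrt E)$. So the two terms in
\[
\partial_t\tilde E=\int_0^L\big(2\tilde B\,\partial_t\tilde B
+\tilde B^2\,\partial_t\log Y_a\big)Y_a\,da
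\]
are $-B^3/\psi'^2$ and $B^3/\psi'^2$, up to errors $O(\sqrt E\,(B^2+E))$. The
cubic terms cancel, and $|\partial_t\tilde E|\le CE^{3/2}$.

Now let $\rho=\tilde B/\tilde E^{1/2}$. By \eqref{Btilde} and \eqref{Bdot},
$\partial_t\rho\le(-c+C|\rho|+C\eps)\sqrt E$. We fix a small $\eta>0$, and then
$\eps$ much smaller than $\eta$, so that
\begin{equation}\label{rho}
|\rho|\le\eta\ \Longrightarrow\ \partial_t\rho\le-c\kappa^2\,,\qquad
\pm\rho\ge\eta\ \Longrightarrow\ \pm B\ge\tfrac12\eta\sqrt E\,.
\end{equation}

\emph{Step 3: compression.} Suppose that $\rho\le\eta$ at some label of $I_+'$ at
some time $t_1$. By \eqref{rho}, $B\le-\frac12\eta\sqrt E$ at that label from
time $t_1+C/\kappa^2$ onwards. Since $B_x=B-m$, the same bound holds on
$X(I_+'')$, and $B$ is decreasing there. On that interval,
$|(\vartheta u)_x|\le C\eps(|B|+\sqrt E)\le|B|/2$, so
\[
(B+\vartheta u)_x\le\tfrac12B_x\le0\,.
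\]
Define $\tilde\Sigma$ like $\Sigma=\Sigma_{I_+''}$, with $\tilde\mu$ in place of
$\mu$. As $\tilde\mu-\mu=O(\eps)$, comparison of the integrands and Lemma
\ref{compress}(ii) give
\[
\partial_t\tilde\Sigma\ge\tfrac14\dot\Sigma\ge c\,(\tilde\Sigma+\kappa^2)^2\,.
\]
Therefore $\min\{T^*,T\}\le t_1+C/\kappa^2$. For $C_0$ large, this is impossible
if $t_1\le T/2$.

\emph{Step 4: approach.} We conclude that $\rho>\eta$ on $I_+'$ for all
$t\le T/2$, and that the reflected statement holds on $I_-'$. Let
\[
\Pi=\int_{Y(I_+')}e^y\,dy\int_{Y(I_-')}e^{-y}\,dy\,.
\]
Since $I_+'$ lies to the left of $I_-'$, we have $cw_+w_-\le\Pi\le1$, where
$w_\pm$ are the lengths of $X(I_\pm')$. The first factor of $\Pi$ is
$\int_{I_+'}e^{\tilde\mu}da$, and $\partial_t\tilde\mu\ge\frac14\eta\sqrt E$ on
$I_+'$. The second factor increases by reflection. Using \eqref{Elow} for both
intervals,
\[
\partial_t\log\Pi\ge c\sqrt E\ge c\kappa^2(w_+w_-)^{-1/4}\ge c\kappa^2\,\Pi^{-1/4}\,.
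\]
Thus $\partial_t\Pi^{1/4}\ge c\kappa^2$ on $[0,T/2]$. For $C_0$ large, this
contradicts $\Pi\le1$.
\end{proof}

\subsection{Wave breaking estimates for SCH on the line}

On the line, the momentum may spread out and the intervals $I_\pm$ may drift
apart. We assume here that
\[
0<\sigma_-:=\inf\sigma\,,\qquad\hbox{and we write}\qquad\sigma_+:=\sup\sigma\,.
\]
Let $I_+$ and $I_-$ have mass $5\kappa>0$ each. Cut them into five parts of mass
$\kappa$ at labels $a_0<\dots<a_5$ in $I_+$ and $b_0>\dots>b_5$ in $I_-$. We
assume one of two hypotheses, both of which are preserved by the evolution:
\begin{enumerate}[(H1)]
\item $\kappa\ge\kappa_1$, where $\kappa_1$ is a sufficiently large constant
depending only on $\xi$;
\item there is a label $a_*$ between $I_+$ and $I_-$ with $m_0\ge0$ on
$(-\infty,a_*]$ and $m_0\le0$ on $[a_*,\infty)$.
\end{enumerate}
We say that a configuration is \emph{compressive} if $B[a_3]\le0$ or
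$A[b_3]\ge0$.

\begin{lemma}[Compressive configurations break]\label{hazard}
Assume (H1) or (H2). If the initial configuration is compressive, then
$\PP(T^*<\infty)\ge p$, where $p>0$ depends only on $\xi$ and $\kappa$.
\end{lemma}

\begin{proof}
By reflection we may suppose that $B[a_3]\le0$.

\emph{Case (H1).} The noise may change the sign of $B$, so we control this sign
and the compression together. Let $I=[a_3,a_4]$, $I'=[a_4,a_5]$ and $w=w_I$.
Evaluate $\beta$, $B$ and $Q_+$ at $a_4$, and put
\[
\Pi=-\beta\,\zeta_I=-B\,(1-e^{-w})\,,\qquad
F=\frac1\Pi+\frac{60}{\Sigma_I+\kappa^2}+\frac{120}{\Sigma_{I'}+\kappa^2}\,,
\]
with $F=\infty$ if $\Pi\le0$. By \eqref{CS}, $\Pi\ge\kappa^2$ initially. Hence
$F_0\le181/\kappa^2$.

Suppose $F$ is small. Then $B<0$, and $|B|\ge\Pi$ is large. Since $\beta$ is
non-increasing on $X(I)$, we have $B(x)\ge B[a_4]$ there, so
$\dot\zeta_I\ge-|B|\,\zeta_I$. By \eqref{ids}, $\dot\beta/\beta\ge Q_+/(2|B|)$.
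By Lemma \ref{noise}, $\nu(\Pi)\le C\Pi\,(1+\sqrt{Q_+}/|B|)$. Therefore
\[
\G\frac1\Pi\le\frac1\Pi\Big(|B|-\frac{Q_+}{2|B|}+C+C\,\frac{Q_+}{B^2}\Big)
\le1+\frac1{e^w-1}+\frac C\Pi\,.
\]
Part (i) of Lemma \ref{compress} applies to $I$, and part (ii) applies to $I'$.
By Lemma \ref{noise}, the other two terms of $F$ therefore contribute at most
$-1/(e^w-1)-2+CF$ to $\G F$. So $\G F\le-1+CF$. Lemma \ref{Lyap} gives
$\PP(T^*>1)\le C/\kappa^2$, which is at most $1/2$ if $\kappa_1$ is large.

\emph{Case (H2).} Evaluate $\alpha$, $\beta$, $A$ and $B$ at $a_*$ unless an
argument is shown. Then $A>0>B$ at all times. Initially, \eqref{CS} gives
\[
-\beta\ge\beta[a_3]-\beta[a_4]\ge\kappa^2e^{-X(a_4)}\,,\qquad
\alpha\ge\alpha[a_5]-\alpha[a_4]\ge\kappa^2e^{X(a_4)}\,,
\]
so $\alpha|\beta|\ge\kappa^4$. We work on $\Omega_{T,\eps}$ with $T=16/\kappa^2$
and $\eps$ small. Put
\[
\tilde\alpha=\int_{-\infty}^{a_*}e^Y\frac{m_0}{Y_a}\,da=(1+O(\eps))\,\alpha\,,
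\qquad
\tilde\beta=\int_{a_*}^\infty e^{-Y}\frac{m_0}{Y_a}\,da=(1+O(\eps))\,\beta\,.
\]
Let $x_*=X(a_*)$. For $x\le x_*$ we have $m(x)\ge0$, $A(x)\ge0$ and
$2|u(x)|\le A(x)+|B|+\int_x^{x_*}m\,dy$. Also, by Fubini's theorem and
\eqref{ids},
\[
\int_{-\infty}^{x_*}e^xm(x)\int_x^{x_*}m\,dy\,dx
=\int_{-\infty}^{x_*}e^xA(x)\,m(x)\,dx=\dot\alpha\ge\tfrac12\alpha A\,.
\]
By \eqref{ODE} and \eqref{logY}, $\partial_t(Y-\log Y_a)=A[a]+O(\eps)\,u[a]$.
Hence
\[
\partial_t\tilde\alpha\ge(1-C\eps)\,\dot\alpha-C\eps\,\alpha|B|\,,\qquad
\hbox{so}\qquad\partial_t\log\tilde\alpha\ge\tfrac14A-C\eps|B|\,.
\]
Add the reflected inequality, and note that $A|B|=\alpha|\beta|$. For
$\Pi=\tilde\alpha|\tilde\beta|$ we obtain
$\partial_t\log\Pi\ge\frac18(A+|B|)\ge\frac18\sqrt\Pi$. Since
$\Pi(0)\ge\kappa^4$, this forces $T^*\le T$ on $\Omega_{T,\eps}$. Take
$p=\PP(\Omega_{T,\eps})$.
\end{proof}

\begin{lemma}[Compressive configurations are reached]\label{reach}
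Assume (H1) or (H2). Let $\tau$ be the minimum of $T^*$ and the first time at
which the configuration is compressive. Then $\tau<\infty$ almost surely.
\end{lemma}

\begin{proof}
We use the natural scale $S(x)=\int_0^xdy/\sigma(y)$ of the noise. Since
$\sum_i\xi^i(\xi^i/\sigma)'=0$, we have $\G S(X)=u/\sigma$ along each particle.
Write $x_j=X(a_j)$, and evaluate $A$, $B$ and $Q=Q_-$ at $a_2$. For $t<\tau$ we
have $\beta[a_3]>0$, so \eqref{CS} gives
\begin{equation}\label{Bpos}
B\ge\kappa^2e^{x_2-x_3}>0\,.
\end{equation}
We claim that there is a function $g\ge0$ such that, for $t<\tau$,
\begin{equation}\label{claim}
\G\big(S(x_2)-g(A)\big)\ge\frac B{4\sigma_+}\,.
\end{equation}
Under (H2) we have $A\ge0$ and $u=(A+B)/2$, so $g=0$ will do. Under (H1),
negative momentum on the left of $I_+$ may pull the particle $a_2$ to the left,
and $g$ has to compensate for this.

\emph{Step 1: bounds at $a_2$.} If $\alpha[a_1]<0$, then
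$\alpha\le\alpha[a_1]<0$ on $[x_0,x_1]$, and
\[
\kappa^2=\Big(\int_{x_0}^{x_1}\sqrt{e^{-y}\alpha_y}\,dy\Big)^2
\le\int_{x_0}^{x_1}e^{-y}\alpha^2\,dy\int_{x_0}^{x_1}\frac{\alpha_y}{\alpha^2}\,dy
\le\frac{e^{x_2}Q}{|\alpha[a_1]|}\,.
\]
So $-\alpha[a_1]\le e^{x_2}Q/\kappa^2$, whatever the sign of $\alpha[a_1]$. Let
$P=\int_{x_1}^{x_2}e^{y-x_2}m\,dy=A-e^{-x_2}\alpha[a_1]$. Together with
\eqref{CS}, we get
\begin{equation}\label{P}
\kappa^2e^{x_1-x_2}\le P\le A+Q/\kappa^2\,.
\end{equation}
Now split the integral on the left of \eqref{form} at $x_1$, and integrate by
parts only over $(-\infty,x_1)$. This gives
\[
\nu(A)\le C\big(P+e^{-x_2}|\alpha[a_1]|+e^{(x_1-x_2)/2}\sqrt Q\big)\,.
\]
The second term is at most $|A|+P$. The third is at most
$\kappa^2e^{x_1-x_2}+Q/\kappa^2$. By \eqref{P},
\begin{equation}\label{nuA}
\nu(A)\le C\big(|A|+Q/\kappa^2\big)\,,
\end{equation}
with $C$ independent of $\kappa$.

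\emph{Step 2: choice of $g$.} Take $g(A)=\theta M\log(1+e^{-A/M})$, and put
$\gamma=-g'=\theta/(1+e^{A/M})$. Then
\[
0<\gamma\le\theta\,,\qquad\gamma A\le\theta M\,,\qquad0\le g''\le\gamma/M\,,
\qquad g''A^2\le\theta|A|\,,
\]
and $\gamma\ge\theta/2$ for $A\le0$. We use \eqref{ids} for $\dot A$,
\eqref{nuA} for the term with $g'$, and Lemma \ref{noise} for the term with
$g''$. The result is
\[
\G\big(S(x_2)-g(A)\big)\ge\frac{A+B}{2\sigma}-\frac\gamma2AB
+\gamma Q\Big(\frac12-\frac C{\kappa^2}-\frac CM\Big)-C\theta|A|\,.
\]
Fix $M=8C$ and $\theta=1/(2M\sigma_+)$, and require $\kappa_1^2\ge8C$. The
bracket is then at least $1/4$. If $A\ge0$, then $C\theta A\le A/(2\sigma)$ and
$\gamma AB/2\le B/(4\sigma_+)$, which proves \eqref{claim}. If $A<0$, then
$-\gamma AB\ge0$, and $Q\ge\kappa^2|A|$ by \eqref{P}. So
$\gamma Q/4\ge\theta\kappa^2|A|/8$. For $\kappa_1$ large this exceeds
$|A|/(2\sigma_-)+C\theta|A|$, and \eqref{claim} follows again.

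\emph{Step 3: conclusion.} Let $\hat g\ge0$ be the function obtained in the same
way for the reflected problem, and put
\[
V=S(X(b_2))-S(X(a_2))+g(A[a_2])+\hat g(-B[b_2])\ \ge\
\frac{X(b_2)-X(a_2)}{\sigma_+}\ \ge\ \frac{x_3-x_2}{\sigma_+}\,.
\]
By \eqref{Bpos}, \eqref{claim} and their reflections,
$\G V\le-c\kappa^2e^{-\sigma_+V}$ for $t<\tau$. So
$V+c\kappa^2\int_0^te^{-\sigma_+V}ds$ is a non-negative local supermartingale up
to time $\tau$, and its paths are almost surely bounded. On $\{\tau=\infty\}$,
both $V$ and the integral would then be bounded, which is impossible.
\end{proof}

We can now prove the main result.

\begin{theorem}[Wave breaking criterion for the SCH equation]\label{main}
Let the $\xi^i$ be smooth and bounded with all their derivatives.
\begin{enumerate}[(a)]
\item On the line and on the circle, the solution breaks in finite time with
positive probability if and only if $m_0(a)>0>m_0(b)$ for some $a<b$. Otherwise
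it is almost surely global.
\item On the circle, if $m_0$ takes both signs, the solution breaks almost
surely. Moreover, $\PP(T^*>t)\le C_1e^{-c_1t}$, where $C_1,c_1>0$ depend only on
$\xi$, $L$ and a positive lower bound for $\kappa^*$.
\item On the line, suppose that $\inf\sigma>0$. There is a constant $\kappa_0$,
depending only on $\xi$, such that the solution breaks almost surely whenever
$\kappa^*>\kappa_0$. It also breaks almost surely whenever $m_0$ takes both
signs, is non-negative to the left of some point, and is non-positive to the
right of that point.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{global}, breaking is equivalent to $T^*<\infty$.

(b) Take $T$ and $\eps$ from Proposition \ref{circle}, and let
$p=\PP(\Omega_{T,\eps})$, which is positive by (F2). Since $\kappa^*$ is
conserved, we can apply that proposition at each of the times $0,T,2T,\dots$ at
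which the solution still exists. This gives $\PP(T^*>nT)\le(1-p)^n$.

(c) Put $\kappa_0=5\kappa_1$. Then we can choose $I_\pm$ so that (H1) or (H2)
holds. By Lemma \ref{reach}, and Lemma \ref{hazard} applied at time $\tau$, we
have $\PP(T^*<\infty)\ge p$. The hypotheses and the value of $\kappa$ are
preserved by the evolution. Hence $\PP(T^*<\infty\mid\mathcal F_n)\ge p$ for every
$n$, where $(\mathcal F_t)$ is the Brownian filtration. By L\'evy's zero-one law,
$T^*<\infty$ almost surely.

(a) In view of Proposition \ref{global} and part (b), it remains to show that
\eqref{McK} implies $\PP(T^*<\infty)>0$ on the line. First, the deterministic
solution breaks. This is McKean's theorem, and for our class of data it also
follows from (c). Indeed, constant noise only translates the deterministic
solution, and the symmetry $u\mapsto\lambda u(x,\lambda t)$ of \eqref{CH} makes
$\kappa^*$ as large as we wish.

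Let $\delta>0$. By Proposition \ref{global} with $\xi=0$, there are a time $t_0$
and a label $a$ at which the deterministic solution satisfies $u_x<-|u|$ and
$|u_x|/(u_x^2-u^2)<\delta$. Solutions of \eqref{ODE} depend continuously on
$\phi$. So, for small $\eps$, on the event $\Omega_{t_0,\eps}$ we have $T^*>t_0$,
and the SCH solution satisfies the same two inequalities at time $t_0$. For small
$\delta$, Lemma \ref{steep} applied at time $t_0$ gives
$\PP(T^*<\infty)\ge\frac12\PP(\Omega_{t_0,\eps})>0$.
\end{proof}

\begin{remark}
A point with $u_0'<-|u_0|$ has $A>0>B$, and this implies \eqref{McK}. So part (a)
contains the breaking result of \cite{CrHo}. For constant $\xi^i$, the
translation used above shows that $T^*$ is not random, so the probability in
\cite{CrHo} is in fact one. Part (a) also shows that transport noise never breaks
a wave whose deterministic evolution is global, which settles the second question
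of \cite{BCH} quoted above.

The scaling $u\mapsto\lambda u(x,\lambda t)$ multiplies both $\kappa^*$ and $\xi$
by $\sqrt\lambda$. Hence, by (c), every $m_0$ that satisfies \eqref{McK} breaks
almost surely under the noise $\eps\xi$, provided $\inf\sigma>0$ and
$0<\eps<\kappa^*/\kappa_0$. Equivalently, every sufficiently large multiple of
$m_0$ breaks almost surely under the noise $\xi$.
\end{remark}

\begin{remark}
On the line we have not shown that the probability of breaking is always zero or
one. Two cases remain: $\inf\sigma=0$, and $0<\kappa^*\le\kappa_0$ with more than
one change of sign. In these cases we prove only that the probability is
positive. In the second case, one would have to extend Lemma \ref{hazard} to
small masses, and to rule out that momentum outside $I_\pm$ keeps drawing these
two intervals apart.
\end{remark}

\end{document}
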